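# The noise threshold for superballistic diffusion in 1D tight-binding lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet launched inside a finite sublattice between two perfect leads can spread faster than ballistically for some time. Simulations of particular sublattices indicate that white noise can either remove this effect or create it. We treat all potentials of amplitude at most $W$ together. With unit hopping and $\kappa=\min(W,W^2)$, we prove that the critical dephasing rate is of order $\kappa$. For $\gamma\gg\kappa$, every potential gives the variance of the clean lattice, up to a small relative error at all times. For $\gamma\ll\kappa$, the largest exponent of the time-averaged variance is of order $\log(\kappa/\gamma)$. At every noise strength, every potential is delocalized with a diffusion constant at least of order $\gamma/(\gamma+\kappa)^2$. This bound is optimal up to logarithms.

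## I. Introduction

Hufnagel et al. [1] found that the variance of a packet leaking from a sublattice into a perfect lattice can grow like $t^\nu$ with $2<\nu\le3$. Larger exponents were reported in Ref. [2], and the effect was observed in optical lattices [3]. Gholami and Lashkami [4] added white noise. For several small sublattices and three nonzero noise intensities, they saw numerically that noise usually destroys superballistic spreading beyond a threshold. They also saw it delocalize a trapped packet and make it superballistic. How the threshold depends on the potential, and which exponents are possible, was left open.

For infinite random lattices, numerical work and scaling arguments place the most effective dephasing rate at order $W^2$ for weak disorder and order $W$ for strong disorder [5,6]. Rigorous results include diffusion in the mean under Markov noise [7], and the theorem of Fröhlich and Schenker [8] for Lindblad dynamics. The latter gives a positive disorder-averaged diffusion constant, asymptotically proportional to the noise strength in the localized regime. These are long-time statements for stationary random potentials, so they do not address transients or finite sublattices.

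In this work we determine the order of the threshold and of the largest exponent below it. The general estimates hold at all times and for each individual potential, whether periodic, disordered or quasiperiodic. The main step is a relative entropy bound between the Green functions of the given lattice and of the clean one. All results are analytic.

## II. The System

### A. The Lattice

On $\ell^2(\mathbb Z)$ let
$$H=H_0+V,\qquad (H_0\psi)(x)=\psi(x+1)+\psi(x-1),\qquad |V(x)|\le W .$$
We call $V$ a *sample* if it vanishes outside a finite interval. The density matrix obeys the Haken–Strobl equation [9]
$$\dot\rho=-i[H,\rho]-\gamma(\rho-\operatorname{diag}\rho),\qquad \rho_0=|0\rangle\langle0| ,$$
with $\gamma>0$. In the notation of Ref. [4], $\gamma=2\Gamma$. Throughout,
$$\kappa=\min(W,W^2).$$
The constants $c,C,K$, and those implied by $\lesssim$ and $\asymp$, are absolute unless stated otherwise.

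### B. Measuring the Spreading of the Wave Packet

We use the variance about the launch site and its time average,
$$\sigma^2(t)=\sum_y y^2\rho_t(y,y),\qquad M(T)=\int_0^\infty e^{-s}\sigma^2(sT)\,ds .$$
For $V=0$ they are
$$\sigma_0^2(t)=4t^2\int_0^1(1-s)e^{-\gamma ts}ds,\qquad M_0(T)=\frac{4T^2}{1+\gamma T}.$$
The diffusion exponent over one octave is $\nu(t)=\log_2[\sigma^2(2t)/\sigma^2(t)]$. Its time-averaged version is $\bar\nu(T)=\log_2[M(2T)/M(T)]$. The spreading is superballistic when the exponent exceeds 2.

**Theorem 1 (strong noise).** *If $\gamma\ge C\kappa$, then for every $V$ and every $t>0$,*
$$\left|\frac{\sigma^2(t)}{\sigma_0^2(t)}-1\right|\lesssim\Big(\frac\kappa\gamma\Big)^{1/10}\min(1,\gamma t).\tag{1}$$
*Moreover $\sigma^2(t')/t'^2<\sigma^2(t)/t^2$ whenever $t'\ge2t$, and $M(T)/T^2$ is strictly decreasing.*

**Theorem 2 (weak noise).** *Let $r=\kappa/\gamma\ge C$. With suprema over all samples of amplitude at most $W$ and over all times,*
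$$\tfrac12\log_2r<\sup\bar\nu(T)\le3\log_2r,$$
$$\frac{r^2}{\log^4r}\lesssim\ \sup_{T<T'}\frac{M(T')/T'^2}{M(T)/T^2}\ \lesssim r^2\log r .$$
*In particular, some sample has $\nu(t)>\frac12\log_2r>2$ at some time.*

Let $\gamma_c(W)$ be the supremum of the rates at which some sample has $\nu(t)>2$ at some time. The two theorems give
$$\boxed{\ \gamma_c(W)\asymp\min(W,W^2)\quad\text{for all }W>0.\ }$$

**Theorem 3 (any noise).** *For all $V,\gamma,T$,*
$$\frac{1+\gamma T}{(\gamma+\kappa+1/T)^2}\lesssim M(T)\lesssim M_0(T)\log(2+\kappa/\gamma).\tag{2}$$
*For $\kappa/\gamma\ge C$, some samples attain the lower bound, at times $T\gg1/\gamma$, within a factor $C\log^2(\kappa/\gamma)$.*

### C. The Associated Random Walk

The master equation describes unitary motion interrupted by position measurements at the points of a Poisson process of rate $\gamma$. Over a noise-free interval of length $t$, the position moves with the symmetric stochastic kernel $q_t(x,y)=|e^{-itH}(x,y)|^2$. Put
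$$a_t(x)=\sum_yq_t(x,y)(y-x),\qquad m_t(x)=\sum_yq_t(x,y)(y-x)^2 .$$
Since $V$ commutes with the position operator $X$, the usual commutator bounds do not depend on $V$:
$$m_t\le4t^2,\qquad \sum_yq_t|y-x|^k\le C_k(t^2+t^k)\ \ (k\ge2),\qquad \sum_yq_te^{a|y-x|}\le2e^{4t\sinh(a/2)}.\tag{3}$$
Together with Duhamel's formula, they show that $q_t(x,\cdot)$ is insensitive to the potential far from $x$, uniformly in $x$ and for bounded $t$. We call this *locality*.

For $\lambda=2\eta>0$ and $G(z)=(z-H)^{-1}$, Plancherel's theorem gives
$$P_\lambda(x,y):=\lambda\int_0^\infty e^{-\lambda t}q_t(x,y)\,dt=\frac\eta\pi\int|G(x,y;E+i\eta)|^2dE .$$
For $V=0$ we write $G_0$ and $P^0_\lambda$. The kernel $P_\lambda^0$ has second moment $4/\lambda^2$ and Fourier symbol $(1+16\lambda^{-2}\sin^2(k/2))^{-1/2}$. With $\nabla f(x)=f(x+1)-f(x)$, this means
$$(P^0_\lambda)^2(1+4\lambda^{-2}\nabla^*\nabla)=1.\tag{4}$$
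Regard a real $f\in\ell^2$ as a diagonal Hilbert–Schmidt operator, and let $\mu_f$ be its spectral measure for $[H,\cdot\,]$. Then $\langle f,P_\lambda f\rangle=\int\lambda^2(\lambda^2+\omega^2)^{-1}d\mu_f(\omega)$. Hence
$$0\le P_\lambda\le P_{\lambda'}\le1\quad\text{as operators, for }\lambda\le\lambda'.\tag{5}$$

The next two estimates are proved in Sec. VI.

**Proposition 1.** *For all $x,t$, we have $|m_t(x)-2t^2|\lesssim\kappa t^3$ and $|a_t(x)|\lesssim t\sqrt{\kappa t}$.*

**Proposition 2.** *Let $\lambda\ge\kappa$. Put $\varepsilon=(\kappa/\lambda)^{1/6}$, $\ell=1/\lambda$, $b=\max(1,\ell)$, $\varrho=\min(1,\ell^2)$, and*
$$d(x,y)=\frac\eta\pi\int\Big||G(x,y;E+i\eta)|^2-|G_0(x,y;E+i\eta)|^2\Big|\,dE .$$
*Then*
$$\sum_{y\ne x}d(x,y)\big(1+|y-x|/b\big)^3\lesssim\varepsilon\varrho.\tag{6}$$
*If $\ell\ge1$, then also $d(x,x)\lesssim\varepsilon+\ell^{-1/2}$.*

Note that $|P_\lambda-P_\lambda^0|\le d$ entrywise and that $\varrho b^2=\ell^2$. For any $i$, summing (6) over $x\le i$ gives
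$$\sum_{x\le i<y}d(x,y)(b+y-x)\lesssim\varepsilon\varrho b\sum_{x\le i}\big(1+(i-x)/b\big)^{-2}\lesssim\varepsilon\ell^2.\tag{7}$$

**Lemma 1.** *Let $K$ be large, let $\lambda_*=\max(\lambda,K\kappa)$, and let $\ell=1/\lambda_*$. Then $1-P_\lambda$ dominates the Fourier multiplier $c\min(1,\ell^2k^2)$, $|k|\le\pi$.*

*Proof.* By (5) we may take $\lambda=\lambda_*$. The form of $P_\lambda-P^0_\lambda$ is bounded by
$$Q(f)=\tfrac12\sum_{x,y} d(x,y)|f(x)-f(y)|^2 .$$
By (6), $Q(f)\lesssim\varepsilon\varrho\|f\|^2$. By (7) and Cauchy–Schwarz, $Q(f)\lesssim\varepsilon\ell^2\|\nabla f\|^2$. Use the first bound on frequencies $|k|>1/b$ and the second on the rest. This gives $Q\lesssim\varepsilon\min(1,\ell^2k^2)$. The symbol of $1-P_\lambda^0$ is $\asymp\min(1,\ell^2k^2)$, and $\varepsilon\le K^{-1/6}$. ∎

Finally, $M(T)$ is the second moment at an independent exponential time. Merging this clock with the measurements gives a geometric number of steps of $P_\lambda$, with $\lambda=\gamma+1/T$. The mean number of steps is $n=1+\gamma T$. Thus
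$$M(T)=\sum_yy^2u(y),\qquad u=\Phi P_\lambda\delta_0,\qquad\Phi=[1+\gamma T(1-P_\lambda)]^{-1}.\tag{8}$$
The kernel $\Phi$ is symmetric and stochastic.

## III. Noise Cases

### A. Strong Noise Case

We prove Theorem 1. Take $\lambda=\gamma$ in Proposition 2, so that $\varepsilon$ is small, and write $P=P_\gamma$.

*Short times.* Condition on the measurement times in $[0,t]$. Let $s_0,\dots,s_N$ be the lengths of the resulting intervals, and let $X_j$ be the position at the start of interval $j$. The conditional second moment at time $t$ is
$$\sum_{j\ge0}\mathbb E\,m_{s_j}(X_j)+2\sum_{j\ge1}\mathbb E\,X_ja_{s_j}(X_j).$$
For $V=0$ it equals $2\sum s_j^2$. We have $\mathbb E|X_j|\le2t$, and the second sum is empty unless $N\ge1$. Proposition 1 therefore gives
$$|\sigma^2-\sigma_0^2|\lesssim\kappa t^3+\min(1,\gamma t)\,t^2\sqrt{\kappa t}.$$
The relative error is thus $O(\varepsilon^3\gamma t)$ for $\gamma t\le1$, and $O(\varepsilon^3(\gamma t)^2)$ for $\gamma t\ge1$.

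*Long times.* We construct a harmonic coordinate, a standard device for random walks in random media. On functions modulo constants, use the norm
$$\|\phi\|_*=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{b+|x-y|}.$$
Given $\phi$, put
$$f=(P-P^0)\phi,\qquad g(i)=\sum_{x\le i<y}(P-P^0)(x,y)\,(\phi(y)-\phi(x)).$$
By symmetry of the kernels, $f(i)=g(i)-g(i-1)$. By (6) and (7),
$$\|f\|_\infty\lesssim\varepsilon\varrho b\|\phi\|_*,\qquad\|g\|_\infty\lesssim\varepsilon\ell^2\|\phi\|_* .$$
Choose $w$ with $\nabla w=-g$, so that $\nabla^*\nabla w=f$. Define
$$\mathcal T\phi=(1+P^0)(f+\gamma^2w/4).$$
Then $\|\mathcal T\phi\|_*\lesssim\varepsilon\|\phi\|_*$, and (4) gives $(1-P^0)\mathcal T\phi=f$. Hence $\chi=\mathcal T(X+\chi)$ has a solution with $\|\chi\|_*\lesssim\varepsilon$. The function $h=X+\chi$ satisfies $Ph=h$.

Normalize $h(0)=0$. Then $|h(y)-y|\lesssim\varepsilon(\ell+|y|)$. By (3) and Proposition 1,
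$$\sum_yP(x,y)(h(y)-h(x))^2=4\gamma^{-2}(1+O(\varepsilon))\quad\text{uniformly in }x.$$
The values of $h$ at successive measurements form a martingale. Stop it at the first measurement after $t$, whose index $N+1$ has mean $1+\gamma t$. This gives
$$\mathbb E\,h(X_{N+1})^2=4\gamma^{-2}(1+\gamma t)(1+O(\varepsilon)).$$
By (3), both $X_{N+1}$ and the position at time $t$ differ from $X_N$ by $O(1/\gamma)$ in $L^2$. For $\gamma t\ge1$, the relative error in (1) is therefore $O(\varepsilon+(\gamma t)^{-1/2})$.

Use the short-time bound for $\gamma t\le\varepsilon^{-6/5}$ and the long-time bound afterwards. Since $\varepsilon^{3/5}=(\kappa/\gamma)^{1/10}$, this proves (1).

*The exponents.* The function $R(v)=\int_0^1(1-s)e^{-vs}ds$ is strictly decreasing. The ratio $R(v)/R(v/2)$ equals $1-v/6+O(v^2)$ near zero and tends to $1/2$ at infinity. It is therefore at most $1-c\min(1,v)$. With $v=\gamma t'$, this margin exceeds the error in (1) once $\kappa/\gamma$ is small. This proves the claim for $t'\ge2t$.

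Similarly,
$$TM'-2M=\int_0^\infty(s-3)e^{-s}\sigma^2(sT)\,ds .$$
For $V=0$ this equals $-M_0\gamma T/(1+\gamma T)$. By (1), the correction is $O((\kappa/\gamma)^{1/10}\min(1,\gamma T)M_0)$. The sum is negative. ∎

### B. Weak Noise Case

Here we construct slow media, from which the samples of Theorem 2 will be cut. Write $1-P_\lambda=\nabla^*A\nabla$, where
$$A(i,i')=\sum_{x\le\min(i,i')}\ \sum_{y>\max(i,i')}P_\lambda(x,y).$$
The kernel $A$ is symmetric. It decays exponentially by (3), and Lemma 1 bounds it below as an operator by a positive constant depending on $\lambda$ and $W$.

For a periodic potential $U$ and $\lambda=\gamma$, define
$$D(U)=\gamma\min\{\langle\xi A\xi\rangle:\ \xi\text{ periodic},\ \langle\xi\rangle=1\}>0 .$$
The brackets denote the mean over a period. The minimizer satisfies $\gamma A\xi\equiv D(U)$. In the clean lattice, $D(0)=2/\gamma$.

**Lemma 2.** *If $r=\kappa/\gamma\ge C$, there is a periodic $U$ with $|U|\le W$ and $D(U)/D(0)\lesssim r^{-2}\log^2r$.*

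#### 1. Disordered Case ($W\le6$)

Let $w=\min(W,1)$, so that $w^2\asymp\kappa$. Take independent $V(x)$, uniform on $[-w,w]$. We use the operator method of Kunz and Souillard [10] with an uncertainty principle, as in Shubin, Vakilian and Wolff [11].

On $L^2(\mathbb R)$, let $S_v$ be translation by $v$, and let $If(s)=|s|^{-1}f(-1/s)$. The operator $I$ is a unitary involution. The average $B=\mathbb ES_{-V(0)}$ is the multiplier $\sin(wk)/(wk)$, so $1-B^2\gtrsim w^2\min(1,k^2)$.

For a unit vector $f$,
$$\|1_{[-1,1]}f\|^2+\|1_{[-1,1]}If\|^2=1 .$$
The part of a unit vector with frequencies $|k|\le1/2$ has squared norm at most $1/\pi$ on $[-1,1]$. Since $2/\pi<1$, one of $f$ and $If$ has a part of norm at least $c$ outside these frequencies. Hence $B^2+IB^2I\le2-cw^2$. For self-adjoint operators, $\|YZ\|\le\frac12\|Y^2+Z^2\|$. Therefore
$$\|BIB\|\le1-cw^2.\tag{9}$$

Fix $j\ge1$ and $z=E+i\eta$, with $\eta=\gamma/2$. Let $-\alpha$ and $-\alpha'$ be the boundary Green functions of the half-lines $x\le0$ and $x>j$. They are independent of $V(1),\dots,V(j)$, and $\alpha,\alpha'$ lie in the upper half-plane. The resolvent identity gives
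$$\sum_{x\le0,\ y>j}|G(x,y)|^2=\frac{\tau^2}{4\eta^2},\qquad\tau=2\sqrt{\operatorname{Im}\alpha\operatorname{Im}\alpha'}\,|G(1,j)| .$$
Here $G(1,j)$ is an entry of the inverse of $z-H_{[1,j]}+\alpha|1\rangle\langle1|+\alpha'|j\rangle\langle j|$.

Freeze $\alpha,\alpha'$, and first take $z=E$ real in this matrix. Put $\alpha_1=\alpha$ and $\alpha_{i+1}=-1/(E-V(i)+\alpha_i)$. Gaussian elimination gives
$$\tau=\frac{2\sqrt{\operatorname{Im}p\operatorname{Im}p'}}{|p-\bar p'|},\qquad p=E-V(j)+\alpha_j,\quad p'=-\bar\alpha' .$$
The unit vectors $f_p(s)=(\operatorname{Im}p/\pi)^{1/2}/|s-p|$ satisfy $S_vf_p=f_{p+v}$ and $If_p=f_{-1/p}$. Also
$$\Big|\int\frac{ds}{(s-p)(s-\bar p')}\Big|=\frac{2\pi}{|p-\bar p'|}.$$
It follows that
$$\tau\le\langle f_{p'},f_p\rangle=\langle f_{p'},S_{E-V(j)}I\cdots IS_{E-V(1)}f_\alpha\rangle\le1 .$$
Averaging and using (9) gives $\mathbb E\tau\lesssim e^{-cw^2j}$. For frozen $\alpha,\alpha'$, the function $\tau$ is bounded and subharmonic in $z$. Both bounds on $\tau$ therefore hold at $z=E+i\eta$ as well.

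Let $c_y=\frac\eta\pi\int_{-4}^4\mathbb E|G(0,y)|^2dE$. We have shown that
$$\sum_{y>j}(y-j)c_y\lesssim\eta^{-1}e^{-cw^2j}.$$
Sum this over $j\ge N$, and use $\sum c_y\le1$ for $|y|<2N$. Energies $|E|>4$ contribute $O(\eta)$ to the second moment, by the Neumann series. With $N=\lceil Cw^{-2}\log r\rceil$ we obtain
$$\mathbb E\sum_yy^2P_\gamma(0,y)\lesssim N^2+\eta^{-1}w^{-2}e^{-cw^2N}+\eta\lesssim\kappa^{-2}\log^2r .$$
Now repeat a long block of the random potential periodically. By locality, some realization $U$ obeys the same bound for the second moment averaged over a period. For $\xi\equiv1$, the quantity $\langle\xi A\xi\rangle$ is half of that average. Thus $D(U)\lesssim\gamma\kappa^{-2}\log^2r$.

#### 2. Periodic Case ($W>6$)

Let $U=W$ on $(-N,0]$ and $U=-W$ on $[1,N]$, with period $p=2N$. Choose $N\lesssim\log r$ so that $(W-2)^{N-1}\ge1/\eta$.

For $E\ge0$, the point $z$ is at distance at least $W-2$ from the spectrum of a negative block. The half-line resolvent $G^+$ on $[1,\infty)$ therefore satisfies
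$$\|G^+\delta_1\|\le(W-2)^{-1}+(W-2)^{-N}\eta^{-1}\le\omega:=\frac2{W-2}\le\frac12 .$$
Apply this at the bonds $0,p,\dots,jp$. For $x\le0$ it gives
$$\sum_{y>jp}|G(x,y)|^2\le\omega^{2j+2}|G(x,0)|^2 .$$
For $E<0$, the mirror argument applies with the positive blocks. Summing and integrating gives $A(0,jp)\le2\omega^{2|j|+2}$. The trial sequence $\xi=p\,1_{p\mathbb Z}$ now yields
$$D(U)\lesssim\gamma p\,\omega^2\lesssim\gamma\kappa^{-2}\log r .$$
This completes the proof of Lemma 2. ∎

## IV. Finite Size Effect

A long finite piece of a slow medium produces superballistic growth, and the limiting curve is explicit.

**Lemma 3.** *Let $U$ be periodic, $V=U1_{[-L,L]}$, and $T=\theta L^2$. Put $\beta=(D(U)/D(0))^{1/2}$ and $k=(D(U)\theta)^{-1/2}$. Then*
$$\lim_{L\to\infty}\frac{M(T)}{M_0(T)}=\Theta(k):=\beta^2+(1-\beta^2)\frac{1+\beta k}{\cosh k+\beta\sinh k}.\tag{10}$$

*Proof.* We use Tartar's method of oscillating test functions [12]. In this proof, constants may depend on $\gamma,U,\theta$. By (8),
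$$u+\gamma T\nabla^*A\nabla u=P_\lambda\delta_0 .$$
Put $v=e^{a\min(|x|,R)}u$, and test the equation against $e^{2a\min(|x|,R)}u$. By (3), moving the weight through $1-P_\lambda$ costs at most $Ca^2\|v\|^2$. For $a=c/L$, Lemma 1 then gives
$$\|v\|^2+L^2\|\nabla v\|^2\le C\|v\|_\infty\le C(\|v\|\,\|\nabla v\|)^{1/2}.$$
The left side is therefore $O(1/L)$, uniformly in $R$.

Consequently the linear interpolations of $s\mapsto Lu(Ls)$ are bounded in $H^1(\mathbb R)$ and have uniform exponential tails. Along a subsequence they converge to some $\bar u$, locally uniformly and together with their second moments.

The flux is
$$j(i)=\gamma T(A\nabla u)(i)=\sum_{x\le i}(u-P_\lambda\delta_0)(x).$$
It is bounded. After rescaling, it converges locally uniformly away from zero to $\bar j(s)=\int_{-\infty}^s\bar u-1_{s>0}$.

Let $\phi$ be smooth and compactly supported in $(-1,1)$, and put $\phi_L(i)=\phi(i/L)$. Let $\xi$ be the minimizer for $U$. By locality and the exponential decay of $A$,
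$$\gamma A(\phi_L\xi)=D(U)\phi_L+e,\qquad\|e\|=o(L^{1/2}).$$
Since $\|\nabla u\|=O(L^{-3/2})$,
$$\frac1L\sum\phi_L\,\xi\,j=\frac{TD(U)}L\sum\phi_L\nabla u+o(1).$$
Because $\xi$ has mean one, the limit is $\int\phi\bar j=\theta D(U)\int\phi\bar u'$. The same argument with $\xi\equiv1$ applies in the leads. Thus
$$\bar u-\theta(D\bar u')'=\delta_0,$$
where $D=D(U)$ for $|s|<1$ and $D=D(0)$ outside. This determines $\bar u\in H^1$.

The second moment of $\bar u$ is $F(0)$, where $F$ is the polynomially bounded solution of $F-\theta(DF')'=s^2$. It has the form
$$F=\begin{cases}s^2+2D(U)\theta+\alpha\cosh ks,&|s|<1,\\ s^2+2D(0)\theta+\alpha'e^{-\beta k(|s|-1)},&|s|>1.\end{cases}$$
Continuity of $F$ and $DF'$ gives
$$\alpha=\frac{2\theta\,(D(0)-D(U))(1+\beta k)}{\cosh k+\beta\sinh k}.$$
Since $M_0/L^2\to2D(0)\theta$, this proves (10). ∎

*Proof of Theorem 2.* Take $U$ from Lemma 2, so that $\beta\lesssim r^{-1}\log r$. Put $k_0=2\log(1/\beta)$. Formula (10) gives
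$$\Theta(k_0)\le5\beta^2,\qquad\Theta(k)\ge(1-\beta^2)e^{-k}\quad\text{for all }k.$$
Doubling $T$ replaces $k_0$ by $k_0/\sqrt2$. For large $L$ we therefore have
$$M(2T)/M(T)\gtrsim\beta^{-(2-\sqrt2)} .$$
This exceeds $r^{1/2}$ for large $r$, since $2-\sqrt2>1/2$. By the definition of $M$, some $t$ also has $\sigma^2(2t)/\sigma^2(t)>r^{1/2}$.

Passing from $k_0$ to $k=1$ multiplies $T$ by $k_0^2$. It multiplies $M/T^2$ by at least $c\beta^{-2}k_0^{-2}\gtrsim r^2/\log^4r$. This proves both lower bounds.

Both upper bounds follow from (2), which is proved in the next section. Indeed, (2) gives $r^{-2}\lesssim M/M_0\lesssim\log r$, and $M_0/T^2$ is decreasing. ∎

The inequality $\Theta(k_0)\le5\beta^2$ also proves the last statement of Theorem 3.

## V. Localization to Delocalization Transition

We prove (2). Put $\lambda=\gamma+1/T$, $P=P_\lambda$ and $n=1+\gamma T$. Take $\lambda_*$ and $\ell=1/\lambda_*$ as in Lemma 1, and let $b=\max(1,\ell)$. The lower bound in (2) is equivalent to $M\gtrsim n\ell^2$.

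**Lemma 4.** *If $K$ is large, there is an $f$ with $0\le f\le P\delta_0$, $\sum f\ge\frac12$ and $\|f\|_\infty\lesssim1/b$.*

*Proof.* If $\ell$ is below a fixed constant, take $f=P\delta_0$. Otherwise let $\mu$ be the spectral measure of $\delta_0$ for $H$. Its Poisson smoothing at height $\eta_*=\lambda_*/2$ has density $\frac{\eta_*}\pi\|G(E+i\eta_*)\delta_0\|^2$. By Proposition 2, this is within $C(K^{-1/6}+\ell^{-1/2})$ in $L^1$ of the smoothed arcsine density. The latter is bounded in $L^{3/2}$.

Divide $\mathbb R$ into intervals of length $\eta_*$, and call an interval heavy if its $\mu$-mass exceeds $\Lambda\eta_*$. The heavy intervals have total length at most $1/\Lambda$. Smoothing leaves at least a fraction $1/(2\pi)$ of each interval's mass inside it. Hence
$$\mu(\text{heavy})\lesssim K^{-1/6}+\ell^{-1/2}+\Lambda^{-1/3}.$$
Fix the constants so that this mass is at most $1/4$.

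Let $\phi$ be the spectral projection of $\delta_0$ onto the remaining intervals, and put
$$f_1(y)=\lambda\int_0^\infty e^{-\lambda t}|e^{-itH}\phi(y)|^2dt .$$
Then $P\delta_0\le2f_1+2f_2$, where $f_2\ge0$ and $\sum f_2\le1/4$.

To bound $f_1$ we use Strichartz's argument [13]. Since $H$ and $\phi$ are real,
$$f_1(y)=\iint\frac{\lambda^2g(E)g(E')}{\lambda^2+(E-E')^2}\,d\mu_\phi(E)\,d\mu_\phi(E')$$
for a real $g$ of norm at most one in $L^2(\mu_\phi)$. The Schur test and $\lambda\le\lambda_*$ give $f_1\lesssim\Lambda\lambda_*$. Take $f=\min(P\delta_0,2f_1)$. ∎

Lemma 1 and the operator monotonicity of the inverse give
$$\langle f,\Phi f\rangle\le\int_{-\pi}^\pi\frac{|\hat f(k)|^2}{1+c\gamma T\min(1,\ell^2k^2)}\frac{dk}{2\pi}\lesssim\frac1{1+\ell\sqrt n}.\tag{11}$$
The last step uses $|\hat f|\le1$ and $\|f\|^2\lesssim1/b$.

*Lower bound.* We have $u\ge\Phi f$, $\sum\Phi f\ge1/2$ and $\|\Phi f\|^2\le\langle f,\Phi f\rangle$. If $\ell\sqrt n$ exceeds a large constant, (11) and Cauchy–Schwarz place mass at least $1/4$ outside $|y|\le c\ell\sqrt n$. Thus $M\gtrsim n\ell^2$.

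If instead $\ell\sqrt n$ is bounded, use
$$M\ge1-u(0)=\langle\delta_0,n(1-P)\Phi\,\delta_0\rangle .$$
The function $x\mapsto nx/(1+\gamma Tx)$ is operator monotone, so Lemma 1 again gives $M\gtrsim n\ell^2$.

*Upper bound.* Put $N=n/\lambda^2=M_0/4$. Suppose first that $N\le1$. Both the drift and the second moment of one step are at most $8/\lambda^2$. Splitting the walk into martingale and drift gives $M\lesssim N+N^2\lesssim N$.

For $N>1$ we adapt Nash's entropy argument [14]. Let $\tilde f=f/\sum f$, $g=\Phi\tilde f$ and $S=\sum y^2g(y)$. Define
$$\mathcal I=\tfrac12\sum_{x,y} P(x,y)\,(g(x)-g(y))(\log g(x)-\log g(y)).$$
The equation $g+\gamma T(1-P)g=\tilde f$ gives $\gamma T\mathcal I=\langle\tilde f-g,\log g\rangle$.

By Jensen's inequality, $\langle\tilde f,\log g\rangle\le\log\langle\tilde f,g\rangle$, which is controlled by (11). The entropy of $g$ is at most $\frac12\log(C(1+S))$. Therefore
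$$\gamma T\mathcal I\le\tfrac12\log\frac{C(N+S)}{n\ell^2}.$$
Now test the equation for $g$ against $y^2$. Use Cauchy–Schwarz, the moment bounds (3), and
$$(v-v')^2\le\tfrac12(v+v')(v-v')(\log v-\log v').$$
The result is
$$S\lesssim N+\sqrt{N(N+S)\,\gamma T\mathcal I}.$$
These two inequalities imply $S\lesssim N\log(2\lambda_*/\lambda)$.

It remains to bound the contribution of $P\delta_0-f$, which has mass at most $1/2$. Let $M^*\le8T^2$ be the supremum of $M(T)$ over launch sites. Since $\Phi=1/n+(1-1/n)\Phi P$,
$$\sum_z\Phi(y,z)z^2\le(|y|+\sqrt{M^*})^2\le3y^2+\tfrac32M^* .$$
The argument applies at every launch site, so
$$M^*\le CN\log(2\lambda_*/\lambda)+24\lambda^{-2}+\tfrac34M^* .$$
This proves (2). ∎

## VI. Calculation Method

We now prove Propositions 1 and 2. By translation we may take $x=0$. Write $\psi_t=e^{-itH}\delta_0$, and let $J=i[H,X]$ be the velocity operator.

### A. The Speed

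We first show that
$$\|J\psi_t\|^2\le2+10\kappa t.\tag{12}$$
Since $J^2=4-H_0^2$ and $\|[V,H_0^2]\|\le8W$, this holds for $W\ge1$.

For $W<1$, conservation of $\|H\psi_t\|^2=2+V(0)^2$ gives
$$\|J\psi_t\|^2=2+\big(\|V\psi_t\|^2-V(0)^2\big)+2\operatorname{Re}\langle H_0\psi_t,V\psi_t\rangle .$$
The bracket is at most $W^2\min(1,m_t)\le2W^2t$. The last term vanishes if $\psi_t$ is replaced by the clean wave, which is real on even sites and imaginary on odd ones. The two waves differ by at most $Wt$ in norm, so this term is at most $8W^2t$. This proves (12).

Let $J(s)=e^{isH}Je^{-isH}$ and $Y_t=\int_0^tJ(s)\delta_0\,ds$. Then $m_t=\|Y_t\|^2$ and $a_t=\langle\delta_0,Y_t\rangle$. By (12), the function
$$\Delta(t)=\sqrt2\,t+2\kappa t^2-\sqrt{m_t}\tag{13}$$
is nonnegative and nondecreasing.

### B. The Relative Entropy

Combining Jensen's inequality with a trace formula goes back to Deift and Killip and to Killip and Simon [15], who treated square-summable potentials. Here the potential does not decay, and we work at complex energy. We claim that, for $\lambda=2\eta\ge\kappa$,
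$$\Sigma:=\frac\eta\pi\sum_yy^2\int|G_0|^2\log\frac{|G|^2}{|G_0|^2}\,dE=O(\kappa/\lambda^3).\tag{14}$$
The Green functions are evaluated at $(0,y;E+i\eta)$. It suffices to treat $y\ge1$.

*Expansion in the potential.* Let $G_s$ be the resolvent of $H_0+sV$, and put $h=\operatorname{Im}z>0$. Let $G_s^{\rm in}$ and $G_s^{\rm out}$ be the resolvents of the restrictions to $[0,y]$ and to its complement.

On a finite chain, Cramer's rule writes $G_s(0,y)$ as the determinant for the complement divided by the determinant for the whole chain. Hence
$$\partial_s\log G_s(0,y)=\operatorname{Tr}VR_s+\operatorname{Tr}VG_s^{\rm in},\qquad R_s=G_s-G_s^{\rm in}\oplus G_s^{\rm out}.$$
The operator $R_s$ has rank at most 4 and norm at most $2/h$. The resolvent identity gives
$$|\partial_s\operatorname{Tr}VR_s|\le\frac{16W^2}{h^2},\qquad|\operatorname{Tr}V(G_s^{\rm in}-G_0^{\rm in})|\le\frac{W^2\sqrt{y+1}}h\,\|G_0^{\rm in}\|_{\rm HS}.$$
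These bounds pass to the infinite chain. There,
$$\|G_0\delta_0\|^2=|\operatorname{Im}G_0(0,0)|/h\le h^{-3/2},$$
because $G_0(0,0)=(z^2-4)^{-1/2}$ and $|z^2-4|\ge2h$. Thus $\|G_0^{\rm in}\|_{\rm HS}$ is at most $\sqrt{y+1}\,h^{-3/4}+4/h$. It is also at most $\sqrt{y+1}/h$.

Integrating over $s$, we obtain $\log[G(0,y)/G_0(0,y)]=F_1+\Psi$. Here
$$F_1=\sum_xV(x)\frac{G_0(0,x)G_0(x,y)}{G_0(0,y)},$$
and $\Psi$ is analytic in the upper half-plane, with
$$|\Psi(z)|\lesssim W^2\min\big(yh^{-2},\ yh^{-7/4}+y^{1/2}h^{-2}\big).\tag{15}$$

The symmetry $G_0(x,y;-\bar z)=-(-1)^{x-y}\overline{G_0(x,y;z)}$ makes $\operatorname{Re}F_1$ odd in $E$ and $|G_0|^2$ even. So $F_1$ does not contribute to (14).

*The case $\eta\ge1$.* The first bound in (15), together with (3), gives $|\Sigma|\lesssim W^2/\lambda^4\lesssim\kappa/\lambda^3$.

*The case $\eta<1$.* Now $W^2\le2\kappa$. Write
$$G_0(0,y;z)=\frac{\zeta(z)^y}{\sqrt{z^2-4}},\qquad\zeta+\zeta^{-1}=z,\quad|\zeta|<1.$$
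In $I_y=\int|G_0|^2\Psi\,dE$, insert the spectral representation of the factor $G_0(0,y;E-i\eta)$. Close the $E$ contour in the upper half-plane. This gives
$$I_y=-\int_{-2}^2\frac{\big(\zeta(v)^y+\zeta(v)^{-y}\big)\,\zeta(v+2i\eta)^y\,\Psi(v+2i\eta)}{\sqrt{v^2-4}\,\sqrt{(v+2i\eta)^2-4}}\,dv ,$$
with boundary values taken from above.

Deform the path to the polygon $-2\to-2+i\to2+i\to2$. On it, put $\tau=\operatorname{Im}v$ and $h=\tau+2\eta\le3$. We have
$$\partial_s\log|\zeta(v+is)|=\operatorname{Im}G_0(0,0;v+is)\le-c/\sqrt h\qquad(0<s\le2\eta).$$
On the vertical sides this follows from the square-root singularity of $G_0$ at $\pm2$. On the horizontal side it follows by compactness. Hence
$$|\zeta(v+2i\eta)/\zeta(v)|\le e^{-c\eta/\sqrt h}.$$
The denominator of the integrand has modulus at least $2\sqrt{\tau h}$.

Use the second bound in (15), and $\sum_{y\ge1}y^pe^{-ay}\le C_pa^{-p-1}$. Since $h\ge\max(\tau,\eta)$,
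$$\eta\sum_{y\ge1}y^2|I_y|\lesssim W^2\int\frac{\eta^{-3}h^{1/4}+\eta^{-5/2}h^{-1/4}}{\sqrt{\tau h}}\,|dv|\lesssim\frac{W^2}{\eta^3}\int\tau^{-3/4}|dv|\lesssim\frac\kappa{\lambda^3}.$$
This proves (14).

### C. Proof of the Propositions

For $v,v'>0$,
$$v^2\ge v'^2+v'^2\log(v^2/v'^2)+(v-v')^2 .$$
Apply this to $|G|$ and $|G_0|$. With $\bar m=\lambda\int_0^\infty e^{-\lambda t}m_t\,dt$, it gives
$$\bar m\ge\frac4{\lambda^2}+\Sigma+\mathcal H,\qquad\mathcal H=\frac\eta\pi\sum_yy^2\int(|G|-|G_0|)^2dE .$$
On the other hand, (13) gives $\bar m\le4/\lambda^2+C\kappa/\lambda^3$. By (14), for $\lambda\ge\kappa$,
$$|\bar m-4/\lambda^2|+\mathcal H\lesssim\kappa/\lambda^3.\tag{16}$$

*Proposition 1.* For $\kappa t\ge1$ the bounds follow from (3). Otherwise take $\lambda=1/t$. We have
$$(\sqrt2s+2\kappa s^2)^2-m_s\ge\sqrt2\,s\,\Delta(s).$$
Average this against $\lambda e^{-\lambda s}ds$. Since $\Delta$ is nondecreasing, (16) gives $t\Delta(t)\lesssim\kappa t^3$. This is the bound on $m_t$.

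Combining it with (12),
$$\frac1t\int_0^t\|J(s)\delta_0-Y_t/t\|^2ds=\frac1t\int_0^t\|J\psi_s\|^2ds-\frac{m_t}{t^2}\lesssim\kappa t .$$
Hence $\|2Y_{t/2}/t-Y_t/t\|\lesssim\sqrt{\kappa t}$. Summing over the times $t2^{-j}$ gives $\|Y_t/t-J\delta_0\|\lesssim\sqrt{\kappa t}$. Since $\langle\delta_0,J\delta_0\rangle=0$, the bound on $a_t$ follows. ∎

*Proposition 2.* Write $d(y)=d(0,y)$. By (16), $\mathcal H\lesssim\varepsilon^6\ell^2$. Cauchy–Schwarz and (3) give
$$\sum|y|\,d(y)\lesssim\varepsilon^3\ell,\qquad\sum|y|^3d(y)\lesssim\varepsilon^3\varrho b^3 .$$
For $\ell\le1$, the second inequality proves (6).

For $\ell>1$, it remains to bound $\sum_{y\ne0}d(y)$. Put $R=\varepsilon^2\ell$. The first inequality gives $\sum_{|y|>R}d(y)\lesssim\varepsilon$, which suffices if $R<1$.

For any $R\ge1$, normalization of the two kernels gives
$$\sum_{|y|\le R}d(y)\le2\sum_{|y|\le R}P^0_\lambda(0,y)+\sum_{|y|>R}d(y).$$
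The Fejér kernel bound and $\hat P^0_\lambda(k)\lesssim(\ell|k|)^{-1/2}$ give
$$\sum_{|y|\le R}P^0_\lambda(0,y)\lesssim R\int_{|k|\le1/R}\hat P_\lambda^0\,dk\lesssim(R/\ell)^{1/2}.$$
With $R=\varepsilon^2\ell$ this proves (6). In the same way,
$$d(0)\le2P^0_\lambda(0,0)+\sum_{y\ne0}d(y)\lesssim\ell^{-1/2}+\varepsilon .\qquad∎$$

## VII. Discussion

One rate, $\kappa=\min(W,W^2)$, controls the effects reported in Ref. [4]. Well above it, no potential can produce a superballistic octave, however long the sublattice is. Well below it, suitable finite sublattices reach exponents of order $\log(\kappa/\gamma)$, and the largest total gain over ballistic growth is $(\kappa/\gamma)^{2+o(1)}$. In our samples the growth comes from the contrast between two diffusion constants, and no stochastic resonance is needed.

Theorem 3 holds for each potential separately, without averaging over disorder. The guaranteed diffusion constant $c\gamma/(\gamma+\kappa)^2$ is largest at $\gamma=\kappa$. This agrees with the scales proposed for random chains in Refs. [5,6], and shows that no other potential of the same amplitude can do much worse.

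The results have three limits. The absolute constants are not optimized, so we do not predict the numerical threshold of a given small sample. The statement about instantaneous exponents in Theorem 1 concerns windows of at least one octave. The upper bounds in Theorem 2, and both bounds in Theorem 3, concern the time-averaged variance. Whether the logarithm in (2) can be removed remains open.
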